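\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathcal N}
\newcommand{\f}{\mathfrak f}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Dihedral extensions with given resolvent]{Dihedral Extensions with Given Quadratic Resolvent: Every Degree and Every Base Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Thorne computed the Dirichlet series of $D_\ell$-extensions with given quadratic resolvent, for an odd prime $\ell$ and a number field $k$ with $[k(\zeta_\ell):k]=\ell-1$. We give an explicit formula for every dihedral group $D_n$ and every global field, including those whose characteristic divides $n$. Over number fields we show that the imaginary axis is a natural boundary of the resulting sum of Euler products, and we obtain asymptotics which are uniform in the resolvent. We then let the resolvent vary. In particular, for $D_\ell$-fields ordered by the discriminant of the resolvent times the conductor, we prove the Malle--Bhargava lower bound, with its constant, in the sense of Abel means.
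\end{abstract}
\maketitle

\section{Introduction}

A dihedral extension is a cyclic extension of a quadratic extension, so one may count such extensions in two steps: first with the quadratic field fixed, and then with that field varying. For cubic fields the first step was carried out by Cohen and Morra \cite{CM}. Cohen and Thorne \cite[Theorems 6.1 and 7.3]{CT} treated $D_\ell$ for any odd prime $\ell$. Their main theorem writes the generating series as a finite sum of Euler products. It requires that the base field $k$ be a number field with $[k(\zeta_\ell):k]=\ell-1$, and they make it fully explicit for $k=\Q$. Our purpose is to remove the restrictions on both the degree and the base field, and to apply the resulting formula to the second step.

Let $k$ be a global field, let $K/k$ be a separable quadratic extension with conjugation $x\mapsto\bar x$, and let $n\ge3$. Let $\mathcal F_n(K)$ be the set of Galois extensions $N/k$ containing $K$ for which $\Gal(N/k)$ is the dihedral group $D_n$ of order $2n$ and $N/K$ is cyclic. The finite part of the conductor of $N/K$ comes from a divisor $\f(N)$ of $k$. With $\N$ denoting the absolute norm, put
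\[
\Phi_n(K,s)=\sum_{N\in\mathcal F_n(K)}\frac1{\N\f(N)^s},\qquad
Z_n(K,s)=\sum_{\chi^n=1}\frac1{\N\f(\chi)^s},
\]
where $\chi$ runs over the characters of $C=\A_K^*/K^*\A_k^*$. The second series is defined for all $n\ge1$, and Lemma \ref{lem:bij} gives
\begin{equation}\label{eq:mob}
\Phi_n(K,s)=\frac1{\phi(n)}\sum_{d\mid n}\mu(n/d)Z_d(K,s).
\end{equation}
The series computed in \cite{CT} is $Z_\ell/(\ell-1)=\Phi_\ell+1/(\ell-1)$.

Let $T$ be the group of elements of $K$ of relative norm $1$, and let $E$ be the subgroup of those which are units at all finite places. Our Euler products are indexed by the finite group
\[
\Sel_n=\{u\in T:\ n\mid w(u)\text{ for all finite places $w$ of $K$}\}/T^n .
\]
For a place $v$ of $k$, let $T_v$ be the norm one group of $K_v=K\otimes_k k_v$. If $v$ is finite, let $\p_v$ be its prime, $q_v=\N\p_v$, and $\mathcal O_v$ the maximal order of $K_v$. For $c\ge0$ set
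\[
U_v^{(c)}=\{x/\bar x:\ x\in\mathcal O_v^*,\ x\equiv1\bmod \p_v^c\},\qquad
\rho_{v,c}(u)=\#\{x\in T_v/U_v^{(c)}:\ x^n=u\},
\]
\begin{equation}\label{eq:F}
F_v(u,s)=(1-q_v^{-s})\sum_{c\ge0}\rho_{v,c}(u)\,q_v^{-cs}.
\end{equation}
If $v$ is archimedean, set $F_v(u,s)=1$, unless $n$ is even and $T_v\simeq\mathbb R^*$, in which case set $F_v(u,s)=1+\operatorname{sign}(u)$.

\begin{theorem}\label{thm:main}
For every global field $k$, every separable quadratic extension $K/k$ and every $n\ge1$, we have
\[
Z_n(K,s)=\frac1{[E:E^n]}\sum_{u\in\Sel_n}\ \prod_vF_v(u,s).
\]
This holds for $\Re s>2$, and for $\Re s>1$ if $k$ is a number field.
\end{theorem}

The local factors are evaluated in Section \ref{sec:local}. For example, if $k=\Q$, $K=\Q(\sqrt5)$ and $\eta=(3+\sqrt5)/2$, then
\begin{equation}\label{eq:example}
Z_9(K,s)=\frac19\Bigl(1+\frac2{9^s}+\frac6{27^s}\Bigr)\Pi_0
+\frac29\Bigl(1+\frac2{9^s}-\frac3{27^s}\Bigr)\Pi_3
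+\frac23\Bigl(1-\frac1{9^s}\Bigr)\Pi_1 .
\end{equation}
Here $\Pi_j=\prod_{p\ne3,5}(1+(r_j(p)-1)p^{-s})$, and $r_j(p)$ is the number of $x\in\Z_K/p\Z_K$ of norm $1$ with $x^9=\eta^j$.

For a number field $k$, write $\Delta=\N\mathfrak d(K/k)$, $h_n(K)=|\Cl(K)[n]|$ and $m=(n-1)[k:\Q]$. Let $b_n(K)$ be the number of Galois orbits of nontrivial $n$-torsion points on the norm one torus of $K/k$. Let $M_n(K;X)$ be the number of $N\in\mathcal F_n(K)$ with $\N\f(N)\le X$.

\begin{theorem}\label{thm:an}
Let $k$ be a number field and $n\ge3$.
\begin{enumerate}
\item The series $Z_n(K,s)$ continues meromorphically to $\Re s>0$, and across no point of the line $\Re s=0$.
\item There is a polynomial $P_K$ of degree exactly $b_n(K)-1$ such that, for $X\ge1$,
\[
M_n(K;X)=XP_K(\log X)+O_{k,n,\eps}\bigl(h_n(K)\Delta^{n/4+\eps}X^{1-\frac2{m+4}+\eps}\bigr).
\]
\item Let $1/2\le\theta<1$, and suppose that no Dedekind zeta function of a field of degree at most $n[k:\Q]$ vanishes in $\Re s>\theta$. Then the error term in {\rm(2)} is $O_{k,n,\theta,\eps}(h_n(K)\Delta^\eps X^{\theta+\eps})$.
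\end{enumerate}
\end{theorem}

For $k=\Q$ and $n=\ell$, the exponent in (2) is that of \cite[Corollary 7.5]{CT}. For fixed $K$ and prime $n$, Alberts \cite{Al} has the better exponent $1-3/(m+6)$, so the point of (2) is its uniformity. Both exponents tend to $1$ as $n$ grows, whereas a zero-free half-plane common to all number fields gives, by (3), an exponent independent of $n$ and $k$. This is the quasi-Riemann hypothesis for Dedekind zeta functions, which is the subject of the recent preprints \cite{Ax,Liu}. We keep it as a hypothesis.

Now let $\mathcal M_{n,\alpha}(X)$ be the number of Galois $D_n$-extensions $N/k$, with any resolvent, such that $\Delta^\alpha\N\f(N)\le X$.

\begin{theorem}\label{thm:all}
\begin{enumerate}
\item Let $k$ be a number field and $n\ge3$, and suppose that $\sum_{\Delta\le Y}h_n(K)\ll_\eps Y^{\beta+\eps}$. For each $\alpha>\beta$ there are $\delta>0$ and a polynomial $P$ of degree $\max_Kb_n(K)-1$ such that
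\[
\mathcal M_{n,\alpha}(X)=XP(\log X)+O(X^{1-\delta}).
\]
\item Let $k=\Q$ and let $\ell\ge5$ be prime. As $D$ runs over the fundamental discriminants other than $1$ and $\pm\ell$, we have unconditionally
\[
\liminf_{s\to1^+}\ (s-1)^2\sum_D\frac{\Phi_\ell(\Q(\sqrt D),s)}{|D|^s}\ \ge\
c_\ell:=\frac{\ell+1}{2\ell(\ell-1)}\prod_p\Bigl(1-\frac1p\Bigr)^2m_p .
\]
Here $m_p-1-1/p$ equals $(\ell-1)/(2p)$ if $p\equiv\pm1\pmod\ell$, equals $2(\ell-1)/\ell^2$ if $p=\ell$, and is $0$ otherwise. In particular $\limsup_{X\to\infty} \mathcal M_{\ell,1}(X)/(X\log X)\ge c_\ell$.
\end{enumerate}
\end{theorem}

The hypothesis of (1) always holds with $\beta=3/2-1/(n+1)$, by Koymans and Thorner \cite{KT}. For $k=\Q$ and prime $n=\ell\ge5$ it holds with $\beta=3/2-3/(2\ell+2)$, by \cite{HBP,CK}. If $n$ is a power of $2$, it holds with $\beta=1$ by genus theory. In (2) the product is taken in increasing order of $p$. The $m_p$ are the local masses of $D_\ell$ for this ordering, so $c_\ell$ is the constant suggested by the Malle--Bhargava heuristic. The discriminant $\pm\ell$ is omitted because it may contribute a multiple of $X\log X$ by itself. Orderings of this kind were studied for cubic fields by Shankar and Thorne \cite{ST}.

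Three things are not achieved here. The error term $O(X^{1/2+\eps})$ in Theorem \ref{thm:an} remains conditional on the Riemann hypothesis. We do not prove an upper bound matching Theorem \ref{thm:all}(2). We also make no progress on the count of all $D_\ell$-fields by discriminant, which is the case $\alpha=1/2$.

The duality argument behind Theorem \ref{thm:main} goes back to the work of Wright \cite{Wr} and of Frei, Loughran and Newton \cite{FLN} on abelian extensions. Alberts and O'Dorney \cite{AO} showed that, for any finite Galois module over a number field, series of this type are finite sums of Euler products whose factors are Fourier transforms for the local Tate pairing. They deduced asymptotics for a fixed module. Alberts \cite{Al} obtained meromorphic continuation to $\Re s>0$, and Darda and Yasuda \cite{DY} treated tame group schemes over global fields. Wild local duality for modules of prime order is studied by O'Dorney \cite{OD}.

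The existence of such a decomposition over number fields is therefore known. What we add is its form as a count of roots in the norm one torus, valid also in wild characteristic, together with the natural boundary, the uniformity in $K$, and Theorem \ref{thm:all}. For the natural boundary we adapt the method of Estermann \cite{Es} to a sum of Euler products.

Section \ref{sec:cft} translates the problem into class field theory, and Section \ref{sec:dir} proves Theorem \ref{thm:main}. In Section \ref{sec:local} we compute the local factors, and in Section \ref{sec:trans} we attach an algebra of degree $n$ to each Euler product. Theorems \ref{thm:an} and \ref{thm:all} are proved in Sections \ref{sec:an} and \ref{sec:all}.

\section{Galois and Class Field Theory}\label{sec:cft}

\subsection{The correspondence}

\begin{lemma}\label{lem:bij}
For $n\ge3$, taking class fields gives a $\phi(n)$-to-one map from the characters of $C$ of order $n$ onto $\mathcal F_n(K)$.
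\end{lemma}

\begin{proof}
View a finite order id\`ele class character $\chi$ of $K$ as a character of the absolute Galois group $G_K$. The inclusion $\A_k^*\subset\A_K^*$ corresponds to the transfer. The transfer sends $g\in G_k\setminus G_K$ to $g^2$, and these $g$ generate $G_k$. Thus $\chi$ factors through $C$ if and only if $\chi(g^2)=1$ for all such $g$.

This condition holds if the class field lies in $\mathcal F_n(K)$. Conversely, suppose it holds. For $h\in G_K$, the identity $(gh)^2=(ghg^{-1})g^2h$ gives $\chi(ghg^{-1})=\chi(h)^{-1}$. So $\ker\chi$ is normal in $G_k$, and the quotient is dihedral.
\end{proof}

By Hilbert's Theorem 90, the map $x\mapsto x/\bar x$ identifies $K^*/k^*$ with $T$ and $K_v^*/k_v^*$ with $T_v$. Put $U_v=T_v\cap\mathcal O_v^*$ for finite $v$, and $U_v=T_v$ for archimedean $v$. Then $T_v/U_v\simeq\Z$ if $v$ is finite and split, and $T_v=U_v$ otherwise. The index $[U_v:U_v^{(0)}]$ is $2$ if $v$ ramifies in $K$, and is $1$ otherwise. Hence $C=T_\A/T$, where $T_\A$ is the restricted product of the $T_v$ with respect to the $U_v$.

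For a character $\psi$ of $U_v$, with $v$ finite, let $c(\psi)$ be the least $c\ge0$ such that $\psi$ is trivial on $U_v^{(c)}$. Put $\f(\chi)=\prod_v\p_v^{c(\chi|U_v)}$. The extension of $\f(\chi)$ to $K$ is the finite part of the conductor of $\chi$. This is clear at places unramified in $K$. If $\p_v\mathcal O_v=\PP^2$, then the two residue fields agree, so every unit congruent to $1$ modulo $\PP^{2c}$ lies in $k_v^*(1+\PP^{2c+1})$. The conductor exponent at $\PP$ is therefore even, and the assertion follows.

\subsection{The Selmer group}

Let $U=\prod_vU_v$ and $H=T_\A/TU$. If $k$ is a number field, then $H$ is a quotient of $\Cl(K)$. Otherwise it is a quotient of the divisor class group of $K$ by a subgroup containing a class of nonzero degree. In both cases $H$ is finite.

The group $T_\A/U$ is free abelian, and the map $T\to T_\A/U$ has kernel $E$ and cokernel $H$. Dividing the image of $u$ by $n$ gives an exact sequence
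\begin{equation}\label{eq:sel}
1\longrightarrow E/E^n\longrightarrow\Sel_n\longrightarrow H[n]\longrightarrow1 .
\end{equation}
Over number fields this shows that $|\Sel_n|\ll_{k,n}h_n(K)$.

A representative $u$ of a class in $\Sel_n$ can be written as $u=u_vy_v^n$ with $u_v\in U_v$ and $y_v\in T_v$. Since $T_v/U_v$ is torsion-free, the class of $u_v$ in $U_v/U_v^n$ depends only on the class of $u$. Let $\Psi_v$ be the group of continuous characters of $U_v$ killed by $n$.

\begin{lemma}\label{lem:ext}
For $\psi=(\psi_v)\in\bigoplus_v\Psi_v$, the number of characters $\chi$ of $C$ with $\chi^n=1$ and $\chi|U=\psi$ is
\[
\frac1{[E:E^n]}\sum_{u\in\Sel_n}\prod_v\psi_v(u_v).
\]
\end{lemma}

\begin{proof}
We must count the extensions of $\psi$ to $T_\A/TT_\A^n$. They are automatically continuous, because $U$ is open. The image of $U$ in this group has index $|H/H^n|=|H[n]|$. So there are $|H[n]|$ extensions if $\psi$ is trivial on $U\cap TT_\A^n$, and none otherwise.

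If $ua^n\in U$ with $u\in T$ and $a\in T_\A$, then $u$ represents a Selmer class and $ua^n\in(u_v)_vU^n$. Conversely, each $(u_v)_v$ lies in $U\cap TT_\A^n$. The condition on $\psi$ is therefore that the character $u\mapsto\prod_v\psi_v(u_v)$ of $\Sel_n$ be trivial. Orthogonality and \eqref{eq:sel} complete the proof.
\end{proof}

\section{The Dirichlet Series}\label{sec:dir}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w_v:\Psi_v\to\mathbb C$ be weights with $w_v(1)=1$ and $\prod_v\sum_\psi|w_v(\psi)|<\infty$. Summing Lemma \ref{lem:ext} over $\psi$ gives
\begin{equation}\label{eq:weights}
\sum_{\chi^n=1}\prod_vw_v(\chi|U_v)=\frac1{[E:E^n]}\sum_{u\in\Sel_n}\prod_v\sum_{\psi\in\Psi_v}w_v(\psi)\psi(u_v).
\end{equation}
Take $w_v(\psi)=q_v^{-c(\psi)s}$ at finite places and $w_v=1$ at archimedean places. We have $[U_v:U_v^{(c)}]\le4q_v^c$, and $U_v=U_v^{(0)}$ for almost all $v$, so the convergence condition holds for $\Re s>2$. Over a number field $|\Psi_v|$ is bounded in terms of $k$ and $n$, and then $\Re s>1$ suffices.

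At an archimedean place the inner sum on the right is $F_v(u,s)$. At a finite place it is
\[
(1-q_v^{-s})\sum_{c\ge0}q_v^{-cs}\sum_{\psi\in\Psi_v,\ c(\psi)\le c}\psi(u_v).
\]
In a finite abelian group, the sum of $\psi(y)$ over the characters with $\psi^n=1$ is the number of $n$th roots of $y$. Applying this to $U_v/U_v^{(c)}$, and multiplying the roots by $y_v$, shows that the last sum is $\rho_{v,c}(u)$.
\end{proof}

\begin{remark}
For composite $n$ the conductor does not determine the discriminant. Since $\mathfrak d(N/K)=\prod_{j\bmod n}\f(\chi^j)$, the series for the discriminant is obtained from \eqref{eq:weights} by taking $w_v(\psi)=q_v^{-s\sum_jc(\psi^j)}$.
\end{remark}

\section{Computation of the Local Factors}\label{sec:local}

Fix a finite place $v$ of residue characteristic $p$, and write $q=q_v$. Let $g_v$ be $(n,q-1)$, $(n,q+1)$ or $(n,2)$, according as $v$ is split, inert or ramified in $K$. We have $\rho_{v,c}(u)=\rho_{v,c}(1)$ if $u\in T_v^nU_v^{(c)}$, and $\rho_{v,c}(u)=0$ otherwise.

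\begin{proposition}\label{prop:tame}
Suppose that $p\nmid n$. If $v$ is unramified in $K$, then
\[
F_v(u,s)=1+(r_v(u)-1)q^{-s},\qquad r_v(u)=\#\{x\in T_v:x^n=u\}\in\{0,g_v\}.
\]
If $v$ is ramified, then $F_v(u,s)=g_v$, unless $n$ is even and $u\notin U_v^{(0)}$, in which case $F_v(u,s)=0$.
\end{proposition}

\begin{proof}
The group $U_v^{(1)}$ is pro-$p$, so $\rho_{v,c}(u)=r_v(u)$ for $c\ge1$. In the unramified case $\rho_{v,0}(u)=1$, and $U_v/U_v^{(1)}$ is cyclic of order $q\mp1$. In the ramified case $U_v^{(0)}$ is itself pro-$p$ and has index $2$ in $T_v$, so $\rho_{v,c}(u)=\rho_{v,0}(u)$ for all $c$.
\end{proof}

Now let $p$ be odd and $p^a\,\|\,n$ with $a\ge1$. Let $\PP$ be the radical of $\mathcal O_v$, and write $\p_v\mathcal O_v=\PP^r$ and $p\mathcal O_v=\PP^e$, with $e=\infty$ in characteristic $p$. Define $\varphi(j)=\min(pj,j+e)$ for integers $j\ge1$, and let $\varphi^a$ be its $a$th iterate.

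\begin{proposition}\label{prop:wild}
Assume that $a=1$ or that $T_v[p]$ is trivial; the latter always holds in characteristic $p$. For $c\ge1$ let $\nu(c)$ be the number of integers $1\le j<rc$ which are prime to $r$ and not in the image of $\varphi^a$. Then
\[
\rho_{v,c}(1)=\begin{cases}g_vq^{\nu(c)}&\text{if }rc\le pe/(p-1),\\
g_vq^{\nu(c)}\,|T_v[p]|&\text{if }rc>pe/(p-1).\end{cases}
\]
\end{proposition}

\begin{proof}
Squaring is bijective on $1+\PP^j$, so this group is the product of its two eigenspaces for conjugation. The minus part is $W_j=T_v\cap(1+\PP^j)$, and $U_v^{(c)}=W_{rc}$. The quotient $W_j/W_{j+1}$ is the minus part of $\PP^j/\PP^{j+1}$. It has order $q$ if $(j,r)=1$, and is trivial otherwise. Separating the part of $U_v$ prime to $p$, we get
\[
\rho_{v,c}(1)=g_v\,[W_1:W_1^{p^a}W_{rc}].
\]

By the standard description of $p$th powers of principal units \cite[Chapter I, (5.7)]{FV}, the $p$th power map induces a map $\PP^j/\PP^{j+1}\to\PP^{\varphi(j)}/\PP^{\varphi(j)+1}$. It is bijective unless $j=e/(p-1)$, and in that case its kernel is given by the $p$th roots of unity in $K_v$. Take minus parts, noting that $\varphi$ preserves parity when $r=2$. We find that $W_j/W_{j+1}\to W_{\varphi(j)}/W_{\varphi(j)+1}$ is bijective, except that for $j=e/(p-1)$ its kernel and cokernel have order $|T_v[p]|$.

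Under either hypothesis, the graded group of $W_1^{p^a}$ is the image of the $a$th iterate of this graded map. This is clear if the map is injective. If $a=1$, we first multiply by an element of $T_v[p]$ to remove a leading term lying in the kernel. The required index is thus the product of the orders of the cokernels in degrees $j<rc$, which gives the formula.
\end{proof}

In the remaining cases ($p=2$, or $a\ge2$ and $T_v[p]\ne1$) we leave $\rho_{v,c}$ as the finite count in its definition. Over a number field it is constant for large $c$, so that $F_v$ is always a polynomial in $q^{-s}$.

\medskip\noindent\textbf{Examples.}
(a) Let $k=\Q$ and $n=\ell\ge5$ be prime. Then $F_\ell(1,s)$ is $1+(\ell-1)\ell^{-2s}$ if $\ell$ is unramified in $K$, and $1+(\ell-1)\ell^{-s}$ if it is ramified, as in \cite{CT}. For $n=3$ and $K=\Q(\sqrt{-3})$ we recover the factor $1+2/3^s+6/9^s$ of \cite{CM}.

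(b) In \eqref{eq:example}, the group $\Sel_9$ is cyclic of order $9$ and generated by $\eta$. For $c\ge1$ the group $U_3/U_3^{(c)}$ is cyclic of order $4\cdot3^{c-1}$, and $\eta$ generates its $3$-part because $3\,\|\,\eta^4-1$. So $(\rho_{3,0},\dots,\rho_{3,3})$ is $(1,1,3,9)$, $(1,1,3,0)$ or $(1,1,0,0)$, according as $u$ has order $1$, $3$ or $9$.

(c) Let $k$ have odd characteristic $p$, let $n=p$, and let $v$ be unramified in $K$. Then $\rho_{v,c}(1)=q^{c-1-\lfloor(c-1)/p\rfloor}$ for $c\ge1$.

\section{Transformation of the Main Theorem}\label{sec:trans}

From now on $k$ is a number field, and implied constants may depend on $k$, $n$ and $\eps$. Let $S$ be the set of finite places dividing $n\mathfrak d(K/k)$, and put $\mathcal E_u(s)=\prod_vF_v(u,s)$.

Let $R_u$ be the set of $n$th roots of $u$ among the $\bar k$-points of the norm one torus. It is a Galois set with $n$ elements, and it is a torsor under $R_1$. Let $A_u$ be the corresponding \'etale $k$-algebra. If we choose a representative $u\ne\pm1$, then $x\mapsto x+x^{-1}$ is injective on $R_u$. Hence
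\[
A_u\simeq k[t]/(C_n(t)-\Tr_{K/k}u),\qquad\text{where }C_n(x+x^{-1})=x^n+x^{-n}.
\]
These algebras take the place of the $F_\ell$-fields of \cite[Section 9]{CT}.

Let $V_u$ be the permutation representation on $R_u$ with one trivial summand removed. Let $\lambda_u$ be its character and $L_u(s)=\zeta_{A_u}(s)/\zeta_k(s)$ its Artin $L$-function. For finite $v\notin S$, the set $R_u$ is isomorphic over $k_v$ to the set of $n$th roots of the unit $u_v$. So it is unramified, and Frobenius fixes $r_v(u)$ of its points. Proposition \ref{prop:tame} becomes
\begin{equation}\label{eq:frob}
F_v(u,s)=1+\lambda_u(\mathrm{Fr}_v)q_v^{-s}\qquad(v\notin S).
\end{equation}

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item We have $\mathcal E_u=G_uL_u$, where $G_u$ is holomorphic and $O(\Delta^\eps)$ in $\Re s\ge1/2+\eps$. The $j$th Dirichlet coefficient of $\mathcal E_u$ is $O((\Delta j)^\eps)$.
\item The function $L_u$ is holomorphic away from $s=1$. For $s=\sigma+it$ with $1/2\le\sigma\le1+\eps$,
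\[
\Bigl(\frac{s-1}{s+1}\Bigr)^nL_u(s)\ll\bigl(\Delta^n(1+|t|)^m\bigr)^{(1-\sigma)/2+\eps}.
\]
\item The pole of $Z_n(K,s)$ at $s=1$ has order exactly $b_n(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:frob}, the Euler factors of $G_u$ are $1+O(q_v^{-2\sigma})$ at finite places outside $S$. At the other places they are $O(1)$, because $|\Psi_v|\ll1$. Both assertions now follow from the divisor bound.

(2) The splitting field of $R_u$ is solvable over $k$. By the theorem of Uchida and van der Waall \cite{U,vdW}, $\zeta_F/\zeta_k$ is entire whenever $F/k$ has solvable Galois closure. Applying this to one field factor of $A_u$ gives the first assertion. The algebra $A_u$ is unramified outside $S$, and its discriminant exponent is less than $n$ at places not dividing $n!$. So $L_u$ has degree $m$ and conductor $O(\Delta^n)$. The estimate is the convexity bound given by the functional equation and the Phragm\'en--Lindel\"of principle.

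(3) A Galois element fixes either no point of $R_u$, or as many points as it fixes in $R_1$. By Burnside's lemma, $L_u$ has a pole of order at most $b_n(K)$, with equality for $u=1$. By \eqref{eq:F}, every $F_v(u,s)$ is nonnegative for real $s>1$, so
\begin{equation}\label{eq:pos}
Z_n(K,s)\ge\mathcal E_1(s)/[E:E^n]\qquad(s>1).
\end{equation}
Since $G_1(1)>0$, the result follows.
\end{proof}

\section{Analytic Continuation and Asymptotics}\label{sec:an}

\subsection{The natural boundary}

We prove Theorem \ref{thm:an}(1). In this subsection the constants may also depend on $K$. Let $M/k$ be the compositum of the splitting fields of the $R_u$, and let $\Gamma=\Gal(M/k)$.

Let $V$ be a representation of $\Gamma$ with character $\lambda$, and let $\mathcal L_jV$ be the degree $j$ part of the free Lie algebra on $V$. The Poincar\'e--Birkhoff--Witt theorem gives the formal identity
\[
1-\lambda(g)t=\prod_{j\ge1}\det(1-gt^j\mid\mathcal L_jV).
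\]
Since $1+\lambda t=(1-\lambda^2t^2)/(1-\lambda t)$, it follows that for each $J\ge2$ the function
\[
B_J(g,t)=(1+\lambda(g)t)\prod_{j<J}\det(1-gt^j\mid\mathcal L_jV)\prod_{2j<J}\det\bigl(1-gt^{2j}\mid\mathcal L_j(V\otimes V)\bigr)^{-1}
\]
is holomorphic in $|t|<1$ and equal to $1+O(t^J)$. Take $V=V_u$, and write $L^S$ for an Artin $L$-function with its factors at $S$ removed. Then
\begin{equation}\label{eq:cont}
\mathcal E_u(s)=\prod_{v\in S\text{ or }v\mid\infty}F_v(u,s)\cdot
\frac{\prod_{j<J}L^S(js,\mathcal L_jV)}{\prod_{2j<J}L^S(2js,\mathcal L_j(V\otimes V))}\cdot
\prod_{v\notin S,\ v\nmid\infty}B_J(\mathrm{Fr}_v,q_v^{-s}).
\end{equation}
The last product converges absolutely for $\Re s>1/J$. Letting $J$ grow gives the continuation.

By Brauer's theorem, each $L^S$ in \eqref{eq:cont} is a product of integral powers of the partial Hecke $L$-functions attached to one-dimensional characters of subgroups of $\Gamma$. There are finitely many of these. Let $\mathcal Z$ be the set of their zeros and poles in $\Re s>0$; it has $O(R^2)$ points with $|\Im s|\le R$, for $R\ge1$. The middle factor of \eqref{eq:cont} is holomorphic in $\Re s>0$ outside $\mathcal Z_J=\bigcup_{j<J}j^{-1}\mathcal Z$, for every $u$.

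Fix $t_0\in\mathbb R$, let $Y$ be large, and put $J=\lceil2\log(2Y)\rceil$. There are $\gg Y/\log Y$ rational primes $p\in(Y,2Y]$ which split completely in $M$. For each of them choose an odd integer $j$ such that
\[
s_p=\frac{\log(n-1)+j\pi i}{\log p}
\]
satisfies $|\Im s_p-t_0|\le\pi/\log p$. Since $n\ge3$, these points are distinct and have $\Re s_p>1/J$. Only $O_{t_0}(J^3)$ of them lie in $\mathcal Z_J$, so some $s_p$ does not.

For $v\mid p$ we have $\lambda_u(\mathrm{Fr}_v)=n-1$ for all $u$ simultaneously. Thus $B_J(\mathrm{Fr}_v,q_v^{-s_p})=0$ for every $u$, and $Z_n(K,s_p)=0$. Letting $Y\to\infty$ shows that zeros of $Z_n(K,s)$ accumulate at $it_0$. As $Z_n(K,s)$ is not identically zero, it cannot be meromorphic there.\qed

\subsection{The asymptotic formula}

We prove Theorem \ref{thm:an}(2) and (3). Apply the truncated Perron formula to $\mathcal E_u$ at height $R$, with $1\le R\le X$, and move the contour to $\Re s=1/2+\eps$. By Lemma \ref{lem:L}, the sum of the coefficients of $\mathcal E_u$ up to $X$ is
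\[
\operatorname*{Res}_{s=1}\frac{\mathcal E_u(s)X^s}{s}+O\bigl((\Delta X)^\eps(X/R+\Delta^{n/4}R^{m/4}X^{1/2})\bigr).
\]
Choose $R=X^{2/(m+4)}$. The same estimate holds for the Euler products occurring in $Z_d$ for $d\mid n$. By \eqref{eq:mob} and \eqref{eq:sel} there are $O(h_n(K))$ products in all. This gives (2), with $XP_K(\log X)$ equal to the residue of $\Phi_n(K,s)X^s/s$ at $s=1$.

We have $b_d(K)<b_n(K)$ for each proper divisor $d$ of $n$. So Lemma \ref{lem:L}(3) shows that $P_K$ has degree $b_n(K)-1$ and positive leading coefficient. Cauchy's estimate on a small circle about $s=1$, together with Lemma \ref{lem:L}, also gives
\begin{equation}\label{eq:crude}
\text{the coefficients of $P_K$ are }O(h_n(K)\Delta^\eps),\qquad M_n(K;X)\ll h_n(K)\Delta^\eps X^{1+\eps}.
\end{equation}

For (3) we use Littlewood's classical argument. Suppose that $\zeta_F$ has no zero in $\Re s>\theta$. Apply the Borel--Carath\'eodory and three circles theorems to the logarithm of $\zeta_F(s)(s-1)/(s+1)$. This shows that the function and its reciprocal are $O((|\operatorname{Disc}F|(2+|t|))^\eps)$ in $\Re s\ge\theta+\eps$, uniformly for $F$ of bounded degree. Applying it to $k$ and to the factors of $A_u$, we get $\mathcal E_u(s)\ll(\Delta(2+|t|))^\eps$ in that half-plane, away from $s=1$. Now move the contour only to $\Re s=\theta+\eps$, and take $R=X$.\qed

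\begin{remark}
Let $k=\Q$, let $K\ne\Q(\sqrt{-3})$ be imaginary, and let $n$ be odd and prime to the class number of $K$. The Selmer groups are then trivial, and the proof of (3) involves only abelian fields. By \cite{OAI}, no Dirichlet $L$-function vanishes in $\Re s>7/8$. The error term is therefore $O(\Delta^\eps X^{7/8+\eps})$ for all such $K$ and $n$.
\end{remark}

\section{Counting Dihedral Extensions with Varying Resolvent}\label{sec:all}

\subsection{Proof of Theorem \ref{thm:all}(1)}

For $n\ge3$ the field $N$ determines $K$, so
\[
\mathcal M_{n,\alpha}(X)=\sum_KM_n(K;X\Delta^{-\alpha}).
\]
Put $P(y)=\sum_K\Delta^{-\alpha}P_K(y-\alpha\log\Delta)$. By \eqref{eq:crude} and the hypothesis, this converges coefficient by coefficient. It has the stated degree, because the leading coefficients of the $P_K$ are positive.

Let $0<\gamma<1/\alpha$. Use Theorem \ref{thm:an}(2) for $\Delta\le X^\gamma$. For $\Delta>X^\gamma$, bound both the count and the main term by \eqref{eq:crude}. The total error is
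\[
\ll X^{1-\frac2{m+4}+\gamma(n/4+\beta)+\eps}+X^{1-\gamma(\alpha-\beta)+\eps},
\]
and it suffices to take $\gamma$ small.\qed

\subsection{Proof of Theorem \ref{thm:all}(2)}

The known bounds for $h_\ell(K)$ are too weak to sum the terms with $u\ne1$ when $\alpha=1$. By \eqref{eq:pos}, however, we may discard them:
\begin{equation}\label{eq:lower}
1+(\ell-1)\Phi_\ell(\Q(\sqrt D),s)\ge\omega(D)\prod_pF_{p,D}(s)\qquad(s>1).
\end{equation}
Here $\omega(D)$ is $1$ for $D<0$ and $1/\ell$ for $D>0$, and $F_{p,D}(s)$ is the factor $F_p(1,s)$ for $\Q(\sqrt D)$. Let $\mathcal P$ be the set of primes $p\equiv e_p\pmod\ell$ with $e_p=\pm1$. For $p\ne\ell$, the factor $F_{p,D}(s)$ is $1+(\ell-1)p^{-s}$ if $p\in\mathcal P$ and $(\frac Dp)=e_p$, and is $1$ otherwise.

For $1<s\le2$, give $D$ a probability proportional to $|D|^{-s}$. We use the elementary count of fundamental discriminants in arithmetic progressions. As $s\to1$, it gives $\sum_D|D|^{-s}\sim6/(\pi^2(s-1))$. It also shows that the sign of $D$ and any finite set of symbols $(\frac Dp)$ become independent. In the limit the two signs are equally likely, and $(\frac Dp)$ is $0$ with probability $1/(p+1)$ and is otherwise equally likely to be $1$ or $-1$.

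Fix $y>\ell$. Let $B$ be an event prescribing the sign of $D$ and the values $(\frac Dp)$ for $p\le y$.

\begin{lemma}\label{lem:osc}
Let $S_p(s)=\sum_{D\in B}(\frac Dp)|D|^{-s}$. As $s\to1^+$,
\[
\sum_{p>y}p^{-s}|S_p(s)|=o\bigl(1/(s-1)\bigr).
\]
\end{lemma}

\begin{proof}
It suffices to show that $\sum_{Q<p\le2Q}|S_p(s)|$ is bounded in $s$ for each $Q\ge y$, and is $o(Q)$ as $Q\to\infty$, uniformly in $s$. Fix $0<\kappa<1$ and split the sum over $D$ into three ranges.

The terms with $|D|\le Q^\kappa$ contribute $O(\kappa Q+Q/\log Q)$ trivially.

For $Q^\kappa<|D|\le Q^3$ we use Heath-Brown's estimate \cite[Corollary 4]{HB}: if $|a_i|,|b_j|\le1$, then
\[
\sum_{\substack{i\le I\\ i\text{ odd}}}\ \sum_{j\le J}a_ib_j\Bigl(\frac ji\Bigr)\ll(IJ)^\eps(IJ^{1/2}+I^{1/2}J).
\]
Applied in dyadic ranges of $|D|$, it bounds the contribution of these terms by $O_\kappa(Q^{1-\kappa/3})$.

Finally, apart from at most two values, $B$ consists of the integers of a given sign which lie in certain classes to a modulus composed of primes up to $y$, and which are not divisible by the square of any larger prime. Detect the last condition with the M\"obius function. Since $(\frac\cdot p)$ sums to zero over a period, we get $\sum_{D\in B,\,|D|\le x}(\frac Dp)\ll_Bp\,x^{1/2}$. By partial summation, the terms with $|D|>Q^3$ contribute $O_B(Q^{1/2})$.

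As $\kappa$ is arbitrary, the lemma follows.
\end{proof}

Put $a_p=\log(1+(\ell-1)p^{-s})$. Jensen's inequality gives
\[
\log\mathbb E\Bigl[\prod_{p>y}F_{p,D}(s)\Bigm|B\Bigr]\ge
\frac12\sum_{\substack{p\in\mathcal P\\p>y}}a_p\Bigl(1-\mathbb P[\,p\text{ divides }D\mid B\,]+e_p\,\mathbb E\bigl[(\tfrac Dp)\bigm|B\bigr]\Bigr).
\]
The last term in the parentheses contributes $o(1)$ as $s\to1$, by Lemma \ref{lem:osc}. The middle term is $O_B(1/p)$ uniformly in $s$, and tends to $1/(p+1)$. By dominated convergence it contributes $O_\ell(1/y)+o(1)$. Hence the conditional expectation is at least
\[
e^{O_\ell(1/y)+o(1)}\prod_{p\in\mathcal P,\ p>y}\Bigl(1+\frac{\ell-1}{2p^s}\Bigr).
\]
The set $\mathcal P$ has density $2/(\ell-1)$. By the prime number theorem in arithmetic progressions, $s-1$ times this product tends to $\xi(y)\prod_{p\le y}(1-1/p)$ as $s\to1$, where $\xi(y)\to1$ as $y\to\infty$.

The quantity $\omega(D)\prod_{p\le y}F_{p,D}(s)$ is constant on each $B$. By Proposition \ref{prop:tame} and Example (a), its expectation tends to
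\[
\frac{\ell+1}{2\ell}\prod_{p\le y}\frac{m_p}{1+1/p}.
\]
Now multiply \eqref{eq:lower} by $|D|^{-s}$ and sum over $D$. The term $1$ on the left contributes only $O(1/(s-1))$. So the lower limit in the theorem is at least
\[
e^{O_\ell(1/y)}\,\xi(y)\,\frac6{\pi^2}\cdot\frac{\ell+1}{2\ell(\ell-1)}\prod_{p\le y}\frac{1-1/p}{1+1/p}\,m_p ,
\]
which tends to $c_\ell$ as $y\to\infty$. The statement about $\mathcal M_{\ell,1}(X)$ follows by partial summation.\qed

\begin{thebibliography}{99}
\bibitem{Al} B.~Alberts, \emph{Power savings for counting (twisted) abelian extensions of number fields}, arXiv:2402.03475.
\bibitem{AO} B.~Alberts and E.~O'Dorney, \emph{Harmonic analysis and statistics of the first Galois cohomology group}, Res. Math. Sci. 8 (2021).
\bibitem{Ax} Axiom Math, \emph{Report: A quasi-Riemann hypothesis for Dedekind zeta functions}, preprint hexagon:2610.00200 (2026).
\bibitem{CK} S.~Chan and P.~Koymans, \emph{A new pointwise bound for $3$-torsion of class groups}, arXiv:2505.00611.
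\bibitem{CM} H.~Cohen and A.~Morra, \emph{Counting cubic extensions with given quadratic resolvent}, J. Algebra 325 (2011).
\bibitem{CT} H.~Cohen and F.~Thorne, \emph{On $D_\ell$-extensions of odd prime degree $\ell$}, arXiv:1609.09153.
\bibitem{DY} R.~Darda and T.~Yasuda, \emph{Torsors for finite group schemes of bounded height}, J. London Math. Soc. 108 (2023).
\bibitem{Es} T.~Estermann, \emph{On certain functions represented by Dirichlet series}, Proc. London Math. Soc. 27 (1928).
\bibitem{FV} I.~Fesenko and S.~Vostokov, \emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem{FLN} C.~Frei, D.~Loughran and R.~Newton, \emph{The Hasse norm principle for abelian extensions}, Amer. J. Math. 140 (2018).
\bibitem{HB} D.~R.~Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).
\bibitem{HBP} D.~R.~Heath-Brown and L.~Pierce, \emph{Averages and moments associated to class numbers of imaginary quadratic fields}, Compos. Math. 153 (2017).
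\bibitem{KT} P.~Koymans and J.~Thorner, \emph{Bounds for moments of $\ell$-torsion in class groups}, Math. Ann. 390 (2024).
\bibitem{Liu} B.~Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.
\bibitem{OD} E.~O'Dorney, \emph{Reflection theorems for number rings}, thesis, Princeton University, 2021.
\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.
\bibitem{ST} A.~Shankar and F.~Thorne, \emph{On the asymptotics of cubic fields ordered by general invariants}, Comment. Math. Helv. 99 (2024).
\bibitem{U} K.~Uchida, \emph{On Artin $L$-functions}, T\^ohoku Math. J. 27 (1975).
\bibitem{vdW} R.~W.~van der Waall, \emph{On a conjecture of Dedekind on zeta-functions}, Indag. Math. 37 (1975).
\bibitem{Wr} D.~Wright, \emph{Distribution of discriminants of abelian extensions}, Proc. London Math. Soc. 58 (1989).
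\end{thebibliography}

\end{document}
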